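\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FP}{\mathrm{FP}}
\DeclareMathOperator{\rg}{rg}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title{The structure of residually free pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the pro-$p$ analogue of the structure theory of finitely generated residually free groups. All homomorphisms from a finitely generated pro-$p$ group $G$ to free pro-$p$ groups factor through finitely many fully residually free quotients. If $G$ is residually free, then modulo its centre it is a full subdirect product of finitely many such groups, and it is of type $\FP_m$, $m\geq2$, exactly when it virtually surjects onto all products of at most $m$ factors. In particular, $G$ is of type $\FP_\infty$ if and only if it is virtually a direct product of fully residually free pro-$p$ groups. We also show that $G$ has the Greenberg--Stallings property if and only if it is coherent. The proofs rest on an approximation theorem for sequences of free quotients and a decomposition theorem for RFRS pro-$p$ groups.
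\end{abstract}

\maketitle

\section{Introduction}

An abstract finitely generated residually free group is a subdirect product of finitely many limit groups \cite{BMR,KM,Se}. Bridson, Howie, Miller and Short \cite{BHMS1,BHMS2} showed that its finiteness properties are governed by its position in this product. For instance, if it is of type $\FP_\infty$, then it is virtually a direct product of limit groups.

The pro-$p$ theory has been developed from the opposite end, starting with explicitly constructed groups. Kochloukova and Zalesskii \cite{KZ1} introduced the class $\mathcal L$ of finitely generated subgroups of iterated pro-$p$ extensions of centralizers. Snopce and Zalesskii \cite{SZ} decomposed these groups as graphs of groups and deduced, among other things, the Greenberg--Stallings property. Subdirect products of free pro-$p$ groups, of certain Demushkin groups and of groups from $\mathcal L$ were treated in \cite{KS,KZ3}, and virtual surjection for profinite groups in \cite{CS}. These results do not apply to a group which is only known to be residually free; see \cite{KZ2,SoZ} for examples and questions. Our aim is to deal with all such groups.

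A pro-$p$ group is \emph{residually free} if its homomorphisms to free pro-$p$ groups separate its elements. It is \emph{fully residually free} if each finite subset is mapped injectively by one of them. The \emph{rank gradient} of $G$ is $\rg(G)=\inf (d(U)-1)/|G:U|$, taken over the open subgroups $U$. Our first result supplies finitely many factors.

\begin{thmA}
Let $G$ be a finitely generated pro-$p$ group.
\begin{itemize}
\item[(1)] The normal subgroups $R$ with $G/R$ residually free satisfy the ascending chain condition.
\item[(2)] There are finitely many fully residually free quotients of $G$ such that every homomorphism from $G$ to a free pro-$p$ group factors through one of them.
\item[(3)] If $G$ is non-abelian and fully residually free, then $\rg(G)\geq1$.
\end{itemize}
\end{thmA}

For abstract groups, (1) and (2) follow from linearity and the Hilbert basis theorem. That argument does not cover relations which are infinite words. We replace it by an approximation theorem (Theorem \ref{approx}).

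To describe the factors we use the pro-$p$ form of Agol's RFRS condition \cite{Ag}. It is given in Definition \ref{rfrs}, and it holds in every finitely generated residually free pro-$p$ group.

\begin{thmB}
A non-trivial finitely generated RFRS pro-$p$ group has an open subgroup $U=N\rtimes\Z_p$ such that
$$N=P_1\amalg\cdots\amalg P_r\amalg F,$$
where $F$ is free pro-$p$ and each $P_i$ is finitely generated and normalized by an element of $U\setminus N$.
\end{thmB}

The closest results for abstract groups are Kielak's virtual fibring theorem \cite{Ki} and the description of coherent two-dimensional RFRS groups by Fisher, Linton and S\'anchez-Peralta \cite{FLS}.

Together, Theorems A and B give our main result. A subdirect product is called \emph{full} if it meets every factor non-trivially.

\begin{thmC}
Let $G$ be a finitely generated residually free pro-$p$ group with centre $Z$.
\begin{itemize}
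\item[(1)] The group $Z$ is finitely generated, and $G/Z$ is a full subdirect product of finitely many non-abelian fully residually free pro-$p$ groups $L_1,\dots,L_n$.
\item[(2)] Each $L_i$ has an open subgroup $(A_1\amalg\cdots\amalg A_r\amalg F)\rtimes\Z_p$, with $F$ free pro-$p$ and the $A_j$ finitely generated abelian. The group $G$ has finite cohomological dimension and embeds in a residually free pro-$p$ group of type $\FP_\infty$.
\item[(3)] For $m\geq2$, the group $G$ is of type $\FP_m$ if and only if its image in every product of at most $m$ of the $L_i$ is open.
\item[(4)] The group $G$ is of type $\FP_\infty$ if and only if it is virtually a direct product of finitely many fully residually free pro-$p$ groups.
\end{itemize}
\end{thmC}

The case $m=2$ of (3) identifies the finitely presented residually free pro-$p$ groups.

A pro-$p$ group has the \emph{Greenberg--Stallings property} if, whenever $H,K$ are finitely generated subgroups with $H\cap K$ open in both, $H\cap K$ is open in $\langle H,K\rangle$. We determine when this holds for residually free groups.

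\begin{thmD}
For a finitely generated residually free pro-$p$ group $G$ with centre $Z$ the following are equivalent.
\begin{itemize}
\item[(1)] $G$ is coherent.
\item[(2)] $G$ has the Greenberg--Stallings property.
\item[(3)] $G$ contains no direct product of two non-abelian free pro-$p$ groups.
\item[(4)] $G/Z$ is fully residually free.
\end{itemize}
\end{thmD}

Theorem A gives only the first level of a Makanin--Razborov diagram. We do not parametrize all homomorphisms, and we make no claim that the $L_i$ belong to $\mathcal L$.

\medskip
\noindent\textit{Organization.} Section 2 contains the approximation theorem and Theorem A. Theorem B is the subject of section 3. Theorems C and D are deduced in section 4.

\medskip
\noindent\textit{Notation.} Subgroups are closed, maps are continuous, modules are profinite and tensor products are completed. We put $k=\mathbb F_p$ and $H_n(G)=H_n(G,k)$. Thus $G$ is of type $\FP_m$ if and only if $H_n(G)$ is finite for $n\leq m$. The augmentation ideal of $k[[G]]$ is $I_G$, the minimal number of generators is $d(G)$, and $M_K$ denotes the $K$-coinvariants of $M$. For a finite abelian $p$-group $X$ we write $\ell(X)=\log_p|X|$. We abbreviate $M/p^sM$ to $M/p^s$.

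\section{The approximation theorem for homomorphisms to free pro-$p$ groups}

This section is devoted to Theorem A. Throughout, $G$ is a finitely generated pro-$p$ group.

\subsection{Normalized lengths}

Normalized dimensions over $k$ decrease in $p$-towers \cite{BLLS}, but normalized lengths over $\Z/p^j$ need not. We restore monotonicity by a weighting reminiscent of $p$-deficiency \cite{SP}. Let $\theta=1/(2p+1)$, and for a finite abelian $p$-group $X$ put
$$\delta(X)=\sum_{s\geq0}\theta^s\dim_k p^sX/p^{s+1}X .$$
On groups killed by $p^j$, the number $\delta(X)$ is a fixed positive linear combination of the $\ell(X/p^s)$, $s\le j$. Conversely, $\ell(X)$ is a fixed linear combination of the $\delta(X/p^s)$, $s\leq j$.

\begin{lem}\label{mono}
Let $C$ be a group of order $p$ and $X$ a finite $C$-module killed by $p^j$. Then
$$\theta^j\,\ell(H_1(C,X))\leq 2\,(p\,\delta(X_C)-\delta(X)).$$
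\end{lem}

\begin{proof}
Put $X_s=p^sX/p^{s+1}X$ and $e_s=p\dim (X_s)_C-\dim X_s$. The dimension of $H_1(C,X_s)$ is the number of Jordan blocks of size less than $p$, which is at most $e_s$. Hence $\ell(H_1(C,X/p^s))\leq\sum_{t<s}e_t$. Let $y_s=\dim p^sX_C/p^{s+1}X_C$. The exact sequence
$$H_1(C,X/p^s)\to (X_s)_C\to X_C/p^{s+1}\to X_C/p^s\to0$$
gives $py_s-\dim X_s\geq e_s-p\sum_{t<s}e_t$. Multiply by $\theta^s$ and sum. Since $p\theta/(1-\theta)=1/2$, we get $p\,\delta(X_C)-\delta(X)\geq\frac12\sum_t\theta^te_t$, and the lemma follows.
\end{proof}

Call a $\Z_p[[G]]$-module \emph{admissible} if it is finitely generated and killed by a power of $p$. For such a module $M$ and an open subgroup $P$ put
$$\ell_P(M)=\ell(M_P)/|G:P|,\qquad \delta_P(M)=\delta(M_P)/|G:P|.$$
By Lemma \ref{mono}, $P'\leq P$ implies $\delta_{P'}(M)\leq\delta_P(M)$. So $\delta_P(M)$, and hence also $\ell_P(M)$, converges as $P$ shrinks to a normal subgroup $R$. We denote the limits by $\delta^{G/R}(M)$ and $\ell^{G/R}(M)$.

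\begin{definition}
A sequence $(P_i)$ of open normal subgroups containing $R$ \emph{computes} $G/R$ if $\delta_{P_i}(M)\to\delta^{G/R}(M)$ for every admissible $M$.
\end{definition}

This is equivalent to $\ell_{P_i}(M)\to\ell^{G/R}(M)$ for all admissible $M$. Since $\delta_{P_i}\geq\delta^{G/R}$, it is enough to check that $\limsup\ell_{P_i}(M)\leq\ell^{G/R}(M)$ for all admissible $M$.

If $M=k[[G]]/k[[G]](g-1)$ and $P$ is normal, then $1/\ell_P(M)$ is the order of $g$ in $G/P$. Therefore, if $(P_i)$ computes $G/R$, then
\begin{equation}\label{separate}
g\notin R\ \Longrightarrow\ g\notin P_i\ \text{ for almost all } i .
\end{equation}

\begin{lem}\label{central}
Let $R'<R$ be normal in $G$ with $|R:R'|=p$. Let $P_i$ be open normal subgroups which contain $R'$ but not $R$. If $(P_iR)$ computes $G/R$, then $(P_i)$ computes $G/R'$.
\end{lem}

\begin{proof}
We may assume that $R'=1$, so that $R=C=\langle c\rangle$ is central. Fix an open normal subgroup $U$ with $U\cap C=1$. We prove that $\limsup\ell_{P_i}(M)\leq\ell^G(M)$ by induction on the least $n$ with $(c-1)^nM=0$. Put $M'=(c-1)^{n-1}M$ and $M''=M/M'$. For a right $G$-module $E$ set
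$$Z(E)=\ker(E\otimes_UM'\to E\otimes_UM),\qquad
\Psi(E)=\operatorname{coker}(Z(E)\to E\otimes_GM').$$
Let $P$ be open and normal with $P\cap C=1$, and take $E=\Z_p[G/P]$ and $\bar E=\Z_p[G/PC]$. Since $Z(E)$ dies in $E\otimes_GM=M_P$, we have
\begin{equation}\label{ineq}
\ell(M_P)\leq\ell(M''_P)+\ell(\Psi(E)).
\end{equation}
If $P\leq U$, then $E$ is a direct sum of copies of $\Z_p[U/P]$ over $U$, and \eqref{ineq} is an equality.

\smallskip
\emph{Claim.} The ratio $\ell(\Psi(E))/|G:P|$ tends to one and the same limit along every sequence of such $P$ for which $(PC)$ computes $G/C$.

\smallskip
Applying the claim to $(P_i)$, and to a chain inside $U$ with trivial intersection, completes the induction.

To prove the claim, put $Y=E\otimes_UM''$. The group $C$ acts on $E\otimes_UM$ through $E$, with coinvariants $\bar E\otimes_UM$, and similarly for $M'$ and $M''$. Taking coinvariants in
$$0\to Z(E)\to E\otimes_UM'\to E\otimes_UM\to Y\to0$$
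shows that the cokernel of $Z(E)\to Z(\bar E)$ is a quotient of $H_1(C,Y)$. As $C$ acts trivially on $M'$, we have $E\otimes_GM'=\bar E\otimes_GM'$. Hence
$$0\leq\ell(\Psi(E))-\ell(\Psi(\bar E))\leq\ell(H_1(C,Y)).$$
Now $Y=(\Ind_U^GM'')_P$ and $Y_C=(\Ind_U^{G/C}M'')_{PC}$, while
$$\delta^G(\Ind_U^GM'')=\delta^U(M'')=\delta^{G/C}(\Ind_U^{G/C}M'').$$
Thus $\delta(Y)/|G:P|\geq\delta^U(M'')$ and $p\,\delta(Y_C)/|G:P|\to\delta^U(M'')$. By Lemma \ref{mono}, $\ell(H_1(C,Y))=o(|G:P|)$.

Finally, let $B$ be the pushout of the admissible $G/C$-modules
$$\Ind_U^{G/C}M\longleftarrow\Ind_U^{G/C}M'\longrightarrow M'.$$
Then $\ell(\Psi(\bar E))=\ell(B_{PC})-\ell(Y_C)$. So the limit in the claim exists and equals $(\ell^{G/C}(B)-\ell^U(M''))/p$.
\end{proof}

\subsection{RFRS pro-$p$ groups}

For a pro-$p$ group $V$ let $V^\sharp$ be the intersection of the kernels of all homomorphisms $V\to\Z_p$.

\begin{definition}\label{rfrs}
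Put $G_0=G$ and $G_{j+1}=G_j^pG_j^\sharp$. The finitely generated pro-$p$ group $G$ is \emph{RFRS} if $\bigcap_jG_j=1$.
\end{definition}

The $G_j$ are open and normal, and homomorphisms respect these series. So a finitely generated group is RFRS if it embeds in an RFRS group or is residually RFRS.

In a free pro-$p$ group $F$ of finite rank, $(F_j)$ is the Frattini series, so $F$ is RFRS. The same is true of $Q=F/[K,K]$ for every normal subgroup $K$. Indeed, put $V_j=KF_j$. Since $V_j$ has torsion-free abelianization, induction shows that $Q_{j+n}$ lies in the image of $V_j^{p^n}[V_j,V_j]$, and these subgroups intersect in $[K,K]$. In particular, the quotients $F/F^{(m)}$ by the terms of the derived series are RFRS.

As in the abstract case (cf.\ \cite{JZ}), $G/G_j^\sharp$ is virtually abelian and torsion-free, because each $G_i^\sharp/G_{i+1}^\sharp$ lies in $G_{i+1}/G_{i+1}^\sharp$. We use two standard facts.
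\begin{itemize}
\item[(i)] If $Q$ is a $p$-adic analytic pro-$p$ group, then $k[[Q]]$ is Noetherian. If $Q$ is also torsion-free, then $k[[Q]]$ is a domain \cite{AB}.
\item[(ii)] A non-zero element of $k[[\Z_p^n]]$, $n\geq1$, has non-zero image under some epimorphism $\Z_p^n\to\Z_p$.
\end{itemize}
Fact (ii) follows by induction: for $n\geq2$ the elements $x-1$ with $x$ primitive give infinitely many non-associate primes.

\begin{lem}\label{gap}
Let $G$ be RFRS and $\Lambda=\Z_p[[G]]$.
\begin{itemize}
\item[(a)] We have $\ell^G(M)\leq\ell_P(M)$ for all admissible $M$ and all open $P$.
\item[(b)] If $0\neq b\in\Lambda$, then $\ell^G(\Lambda/(\Lambda b+p^s\Lambda))$ is bounded independently of $s$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $G\neq1$. Let $V$ be open, let $\chi:V\to\Z_p$ be onto with kernel $N$, and put $V_n=\chi^{-1}(p^n\Z_p)$. Then $M_N$ is a finitely generated $\Z_p[[T]]$-module of finite exponent. By elementary Iwasawa theory,
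\begin{equation}\label{mu}
\ell(M_{V_n})/p^n\longrightarrow\mu(M_N)\leq\ell(M_V).
\end{equation}

(a) Suppose that $V\leq G_j$ and let $\epsilon>0$. Apply \eqref{mu} successively to the restrictions of the members of a basis of $\operatorname{Hom}(G_j,\Z_p)$, omitting those that vanish. This gives an open subgroup $V'\leq V\cap G_{j+1}$ with $\ell_{V'}(M)\leq\ell_V(M)+\epsilon$. Now start from $V=P$ and iterate with summable errors.

(b) Write $b=p^ub'$ with $b'\notin p\Lambda$, and let $M=k[[G]]/k[[G]]b'$. For some $j$ the element $b'$ is non-zero in the domain $k[[G/G_j^\sharp]]$. Hence $M_{G_j^\sharp}$ is torsion over $k[[G_j/G_j^\sharp]]$. By (ii) there is $\chi:G_j\to\Z_p$ with $M_N$ finite, so $\ell^G(M)=0$ by \eqref{mu}. For $s\geq u$ the module in (b) maps onto $\Lambda/p^u$, and the kernel has a finite filtration by quotients of $M$. Thus $u$ is a bound.
\end{proof}

\subsection{Sequences of free quotients}

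Fix a family of infinite subsets of $\mathbb N$, called \emph{large}, which contains $\mathbb N$ and satisfies the following conditions.
\begin{itemize}
\item[(L1)] If a finite union of sets contains a large set, then one of these sets is large.
\item[(L2)] For large sets $I_1\supseteq I_2\supseteq\cdots$ there is a large set $I$ with every $I\setminus I_n$ finite.
\end{itemize}
The family of all infinite sets is an example. For abelian $G$ the next theorem is close to Monsky's results on zeros of $p$-adic power series \cite{Mo}.

\begin{thm}\label{approx}
Let $\varphi_i:G\to F_i$, $i\in\mathbb N$, be epimorphisms onto free pro-$p$ groups, with kernels $K_i$. Then there are a large set $I$, a normal subgroup $R$ and open normal subgroups $P_i$ such that $R\leq K_i\leq P_i$ for $i\in I$ and $(P_i)_{i\in I}$ computes $G/R$.
\end{thm}

\begin{proof}
Say that a sequence $(N_i)$ of normal subgroups \emph{reaches $R$ along $I$} if there are open normal subgroups $P_i\geq N_iR$ such that $(P_i)_{i\in I}$ computes $G/R$. This persists if the $N_i$ are made smaller, or if $I$ is replaced by a set almost contained in it. If $(N_i)$ reaches each of $R_1\geq R_2\geq\cdots$ along $I$, with witnesses $P_i^{(n)}$, then it reaches $R=\bigcap R_n$. Indeed, $P_i=\bigcap_{n\leq i}P_i^{(n)}$ is a witness, because $\delta^{G/R}=\inf_n\delta^{G/R_n}$.

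We use the following principle twice. Consider a property of pairs $(I,R)$, with $I$ large, which passes to large sets almost contained in $I$ and to intersections of descending sequences of subgroups $R$. Then below any pair with the property there is a \emph{minimal} one $(J,S)$. This means that no pair $(J',S')$ with $J'\subseteq J$ and $S'<S$ has the property. To see this, enumerate the clopen subsets $B_1,B_2,\dots$ of $G$. At step $n$, if possible, pass to a pair with the property whose set is almost contained in the current set, and whose subgroup lies in the current subgroup and misses $B_n$. At the end intersect the subgroups and apply (L2).

\smallskip
\emph{Step 1.} For a normal subgroup $R$ define $N_i(R)\geq R$ as follows. If $R\leq K_i$, put $N_i(R)=K_i$. Otherwise put $N_i(R)=\varphi_i^{-1}(F_i^{(m_i)})$, where $m_i$ is maximal with $\varphi_i(R)\leq F_i^{(m_i)}$.

The property ``$(N_i(R))$ reaches $R$ along $I$'' holds for $(\mathbb N,G)$. The principle applies to it, since $N_i(R)$ decreases with $R$. Let $(I,R)$ be minimal, with witnesses $P_i$. If $R\leq K_i$ on a large subset of $I$, we are done. Otherwise we may assume that $R\not\leq K_i$ for all $i\in I$, and we seek a contradiction.

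Put $N_i=N_i(R)$ and $N_i^+=\varphi_i^{-1}(F_i^{(m_i+1)})$. The groups $G/N_i$ are RFRS, and by \eqref{separate} so is $G/R$.

\smallskip
\emph{Step 2.} The sequence $(N_i^+)$ reaches $R$ along $I$. Choose a minimal pair $(J,S)$, with $J\subseteq I$ and $S\leq R$, such that $(N_i^+)$ reaches $S$ along $J$. If $S\leq N_i^+$ on a large subset of $J$, then $S\neq R$ and $N_i(S)\leq N_i^+$ on that subset, contrary to the minimality of $(I,R)$. So we may assume that $S\not\leq N_i^+$ for all $i\in J$.

We claim that for every open normal subgroup $U$ of $G$,
\begin{equation}\label{dense}
(N_i^+\cap S)(U\cap S)=S\quad\text{for infinitely many } i\in J .
\end{equation}
Otherwise (L1) gives a subgroup $S'$ of index $p$ in $S$, normal in $G$, which contains $N_i^+\cap S$ for a large set of $i$. For these $i$ we have $S\not\leq N_i^+S'$. So inside the $i$-th witness for $S$ we can choose an open normal subgroup $P_i'\geq N_i^+S'$ not containing $S$. By monotonicity $(P_i'S)$ computes $G/S$. By Lemma \ref{central}, $(P_i')$ computes $G/S'$. This contradicts the minimality of $(J,S)$.

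\smallskip
\emph{Step 3.} For a subset or tuple $X$ of $G$, let $M(X)$ be the augmentation ideal of $\Z_p[[G]]$ modulo the closed left ideal generated by the elements $x-1$, $x\in X$. Put
$$e=\inf\ \operatorname{rank}_{\Z_p}M(S)_P\,/\,|G:P|,$$
taken over the open normal subgroups $P\geq R$. Choose such a $P$ and an integer $s$ with $\ell_P(M(S)/p^s)<s(e+1)$. As $M(\emptyset)_P/p^s$ is finite, for some $n$ there is a non-empty open set $O\subseteq S^n$ such that $M(y)_P/p^s=M(S)_P/p^s$ for all $y\in O$.

The sequence $(P_i)$ computes the RFRS group $G/R$. By Lemma \ref{gap}(a), each $y\in O$ therefore satisfies
\begin{equation}\label{small}
\ell_{P_i}(M(y)/p^s)<s(e+1)
\end{equation}
for almost all $i\in I$. For fixed $i$ this is a clopen condition on $y$. By Baire's theorem there are a non-empty open set $O'\subseteq O$ and an index $i_0$ such that \eqref{small} holds for all $y\in O'$ and all $i\geq i_0$ in $I$.

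By \eqref{dense} we can choose $i\geq i_0$ in $J$ and $y\in O'$ with all entries in $N_i^+$. Put $Q=G/N_i$. The ratio $\ell(X/p^t)/t$ does not increase with $t$. So \eqref{small} and Lemma \ref{gap}(a) give
\begin{equation}\label{upper}
\limsup_{t\to\infty}\ \ell^Q(M(y)/p^t)/t<e+1 .
\end{equation}

\smallskip
\emph{Step 4.} By the Magnus embedding, the Fox derivatives $F_i\to\Z_p[[Q]]$ vanish simultaneously exactly on $F_i^{(m_i+1)}$. Since $S\not\leq N_i^+$, some derivation $G\to\Z_p[[Q]]$ vanishes on $N_i^+$ and takes a value $b\neq0$ at some $g\in S$. It induces a module homomorphism $M(y)\to\Z_p[[Q]]$ sending $g-1$ to $b$.

Let $V\geq N_i$ be open and normal. The kernel of $M(y)_V/p^t\to M(S)_V/p^t$ contains $g-1$. So its image in $(\Z/p^t)[G/V]$ contains the left ideal generated by $b$. Letting $V$ shrink to $N_i$ and using Lemma \ref{gap}(b), we obtain
$$\ell^Q(M(y)/p^t)\geq\ell^Q(M(S)/p^t)+t-O(1)\geq t(e+1)-O(1).$$
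This contradicts \eqref{upper}.
\end{proof}

In a non-abelian free pro-$p$ group no two non-trivial normal subgroups commute, whether or not they are distinct. The same then holds in a non-abelian fully residually free pro-$p$ group. In such a group, therefore, non-trivial normal subgroups are non-abelian and any two of them intersect non-trivially.

\begin{proof}[Proof of Theorem A]
(1) Suppose that $R_1<R_2<\cdots$ and that every $G/R_n$ is residually free. Choose $\varphi_n$ killing $R_n$ but not $R_{n+1}$. Apply Theorem \ref{approx} with all infinite sets declared large. We have $R_n\leq P_i$ for all $i\geq n$ in $I$, so $R_n\leq R$ by \eqref{separate}. For $n\in I$ this gives $R_{n+1}\leq R\leq K_n$, a contradiction.

(2) We may assume that $G$ is residually free. By (1) we may also assume that the assertion holds for its proper residually free quotients. If $G$ is not fully residually free, there are non-trivial elements $g_1,\dots,g_r$ such that every homomorphism to a free pro-$p$ group kills one of them. Apply the assertion to the largest residually free quotient of $G$ in which $g_j$ dies, for each $j$.

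(3) By the Schreier formula we may assume that $G$ is not free. Since $G$ is countably based, there are epimorphisms $\varphi_i$ onto non-abelian free pro-$p$ groups with $\bigcap K_i=1$. Call $I$ large if $\bigcap_{i\in I}K_i=1$. By the remark preceding the proof, large sets are infinite and (L1) holds. For (L2), let $U_n$ run through a base of open normal subgroups. By compactness there are finite sets $J_n\subseteq I_n$ with $\bigcap_{i\in J_n}K_i\leq U_n$, and we take $I=\bigcup J_n$.

In Theorem \ref{approx} we now have $R=1$. For $P$ open and normal, the exact sequence
$$0\to H_1(P)\to (I_G)_P\to k[G/P]\to k\to0$$
gives $\delta_P(I_G)=1+(d(P)-1)/|G:P|$. Hence $\rg(G)=\lim\,(d(P_i)-1)/|G:P_i|$. Since $P_i\geq K_i$, the Schreier formula in $F_i$ shows that each term is at least $1$.
\end{proof}

\section{The decomposition theorem for RFRS pro-$p$ groups}

We now turn to Theorem B. We first split an augmentation ideal, and then show that the group splits accordingly. Skew power series were applied to free-by-cyclic pro-$p$ groups in \cite{JS}.

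\begin{pro}\label{module}
A non-trivial finitely generated RFRS pro-$p$ group $G$ has an open subgroup $U=N\rtimes\Z_p$ such that $I_N=M\oplus k[[N\times Y]]$ as a $k[[N]]$-module, where $M$ is finitely generated and $Y$ is a profinite space.
\end{pro}

\begin{proof}
The rank of $(I_G)_{G_j^\sharp}$ over the Noetherian domain $k[[G/G_j^\sharp]]$ is a non-negative integer. Choose $j$ for which it is least. Put $U=G_j$, $\Lambda=k[[U]]$ and $\Lambda_n=k[[U/G_n^\sharp]]$ for $n\geq j$.

Restriction to $U$ multiplies ranks by $|G:U|$, and $I_G/I_U$ is free over $\Lambda$. So if $\beta+1$ is the rank of $\Lambda_j\otimes I_U$, then $\Lambda_n\otimes I_U$ has rank at least $\beta+1$ for all $n\geq j$. Apply (ii) to a largest non-zero minor of a presentation matrix over $\Lambda_j$. This gives $U=N\rtimes\langle t\rangle$ with $\langle t\rangle\cong\Z_p$ such that $(I_U)_N$ has rank $\beta+1$ over $k[[T]]$, where $T=t-1$.

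Put $\Omega=k[[N]]$, $\Omega_n=k[[N/G_n^\sharp]]$ and $J=I_U/\Lambda T$. Since $\Lambda=\Omega\oplus\Lambda T$, we have $J\cong I_N$ over $\Omega$. Moreover, $J_N$ has rank $\beta$, and $\Lambda_n\otimes J$ has rank at least $\beta$.

We need Weierstrass division. An element of $\Lambda$ has \emph{degree less than $a$} if it lies in $\sum_{i<a}\Omega t^i=\sum_{i<a}t^i\Omega$. Let $B$ be a monic $m\times m$ matrix polynomial of degree $a$ whose image over $k[[T]]$ has determinant $T^{am}$. Then every column in $\Lambda^m$ is uniquely of the form $Bq+r$ with $r$ of degree less than $a$. Indeed, $(q,r)\mapsto Bq+r$ is a map of free profinite right $\Omega$-modules which is bijective modulo $I_N$. Symmetrically, every row is uniquely of the form $qB+r$. The same holds over $\Lambda_n$.

Choose a column $e=(e_1,\dots,e_\beta)$ of elements of $J$ which are independent in $J_N$. The coinvariants of $J/\sum\Lambda e_i$ under $N$ are finite; lift a basis of them to a column $c=(c_1,\dots,c_m)$. By Nakayama's lemma,
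$$J=\sum\Lambda e_i+\sum\Omega c_i .$$
Hence $Bc=Ee$, where $E$ is a matrix over $\Lambda$ and $B=T-B_0$ with $B_0$ a matrix over $\Omega$ that is nilpotent modulo $I_N$. Divide $E=BE'+E_0$ and replace $c$ by $c-E'e$. We may thus assume that $E$ has its entries in $\Omega$.

Suppose that $ue+vc=0$ for rows $u\in\Lambda^\beta$ and $v\in\Omega^m$. We show that $u=0$. Fix $n\geq j$ and compute over $\Lambda_n$. The module $\Lambda_n^m/\Lambda_n^mB\cong\Omega_n^m$ is Noetherian over $\Omega_n$. So the cyclic $\Lambda_n$-submodule generated by $v$ is finitely generated over $\Omega_n$, and its $N$-coinvariants are $k[[T]]/(T^a)$ for some $a$.

Nakayama's lemma gives a monic polynomial $f$ of degree $a$, with image $T^a$ in $k[[T]]$, such that $fv=qB$ for some row $q$. Ordinary long division and uniqueness show that $q$ has degree less than $a$. Now
$$0=f(ue+vc)=(fu+qE)e\quad\text{in }\Lambda_n\otimes J.$$
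The quotient of $\Lambda_n\otimes J$ by $\sum\Lambda_ne_i$ is finitely generated over $\Omega_n$, hence torsion over $\Lambda_n$. As the rank of $\Lambda_n\otimes J$ is at least $\beta$, the $e_i$ are independent in it. So $fu=-qE$ has degree less than $a$. By uniqueness of division by $f$, we get $u=0$ in $\Lambda_n^\beta$. This holds for all $n$, so $u=0$.

Thus $J=\Lambda^\beta\oplus\sum\Omega c_i$, and $\Lambda^\beta=k[[N\times Y]]$ for $Y=\langle t\rangle\times\{1,\dots,\beta\}$.
\end{proof}

The next statement is of the type of Stallings' theorem on ends; compare \cite{Wi} for finitely generated pro-$p$ groups. We need it for infinitely generated groups and give a direct proof. The construction in Step 2 imitates Chen's iterated integrals.

\begin{pro}\label{factor}
Let $N$ be a torsion-free pro-$p$ group with $I_N=M\oplus k[[N\times Y]]$, where $M$ is finitely generated and $Y$ is a profinite space. Then $N\cong P\amalg F(Y)$ with $P$ finitely generated.
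\end{pro}

\begin{proof}
Put $X=N\times Y$ and $A_n=k[[X^n]]$, and let $A=\prod_{n\geq0}A_n$ be the algebra of non-commutative power series on $X$. Embed the free pro-$p$ group $D=F(X)$ in $A^\times$ by $x\mapsto1+x$. The group $N$ acts compatibly on $X$, $A$ and $D$. Let $L_n\leq A_n$ be the module of degree $n$ terms of elements of $D\cap(1+A_{\geq n})$. In particular $L_1=A_1$.

\smallskip
\emph{Step 1: $A_n/L_n$ is a projective $k[[N]]$-module for $n\geq1$.}
This module is the inverse limit of the analogous modules $B(X_0)$ for the finite quotients $X_0=Q\times Y_0$ of $X$, where $Q$ is a finite quotient of $N$. For a finite alphabet, $\bigoplus L_n$ is the restricted Lie algebra generated by the letters \cite[Chapter 12]{DDMS}. So $B(X_0)$ is graded by multidegree. The stabilizer in $Q$ of a multidegree acts freely on its support, and so has order at most $n$. Thus $B(X_0)$ is a sum of modules induced from subgroups $C$ of order at most $n$. By Shapiro's lemma, $H_1(Q,B(X_0))$ is generated by the images of the groups $H_1(C,B(X_0))$.

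As $N$ is torsion-free, compactness provides for each $Q$ a finer quotient $Q'$ in which every subgroup of order at most $n$ maps trivially to $Q$. The corresponding transition map on $H_1$ is zero. Hence $H_1(N,A_n/L_n)=0$, which implies projectivity.

\smallskip
\emph{Step 2.} Let $\omega_1(g)\in A_1$ be the component of $g-1$ in $k[[N\times Y]]$. This is a derivation. We lift it to a map $c:N\to D$ satisfying
\begin{equation}\label{cocycle}
c(gh)=c(g)\cdot{}^gc(h).
\end{equation}

For a map $f:N\to A$, let $\mu_f$ be the linear operator on $A_{\geq1}$ which sends a monomial $\xi$ with first letter in $\{u\}\times Y$ to $f(u)\xi$. Given any derivation $\omega=\sum\omega_n:N\to A_{\geq1}$, the equation
$$c(g)=1+\mu_c(\omega(g))$$
determines a continuous map $c:N\to A$ degree by degree. Its part of degree $n$ is $\omega_n$ plus terms that depend only on $\omega_1,\dots,\omega_{n-1}$.

If \eqref{cocycle} holds modulo $A_{\geq n}$, then $\mu_c({}^g\xi)\equiv c(g)\cdot{}^g\mu_c(\xi)$ modulo $A_{\geq n+1}$. Consequently
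$$c(gh)=c(g)+\mu_c({}^g\omega(h))\equiv c(g)\cdot{}^gc(h)\pmod{A_{\geq n+1}}.$$
By induction, \eqref{cocycle} holds.

Suppose that $\omega_1,\dots,\omega_{n-1}$ have been chosen so that $c$ takes values in $D(1+A_{\geq n})$. This is automatic for $n=2$. Then $c$ induces a derivation into
$$D(1+A_{\geq n})/D(1+A_{\geq n+1})\cong A_n/L_n .$$
By Step 1 it lifts to a derivation into $A_n$, which we subtract from $\omega_n$. Now $c$ takes values in $D(1+A_{\geq n+1})$. In the limit $c(N)\subseteq D$.

\smallskip
\emph{Step 3.} By \eqref{cocycle}, $\sigma(g)=c(g)g$ is a homomorphism
$$\sigma:N\to D\rtimes N=F(Y)\amalg N,$$
and it is a section of the standard retraction onto $N$. We have $H_1(N)=(I_N)_N=M_N\oplus k[[Y]]$. Choose a continuous map $\eta:Y\to N$ such that $\eta(y)$ has class $-y$. Let $\pi:F(Y)\amalg N\to N$ be the retraction extending $\eta$, and put $\psi=\pi\sigma$.

On $H_1(N)$ the map $\psi$ is the projection onto the finite space $M_N$. On $H_2(N)$ it is the identity, because $H_2(F(Y)\amalg N)=H_2(N)$, so that all retractions onto $N$ induce the same map.

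Let $N_{(n)}$ be the Zassenhaus filtration. Its graded restricted Lie algebra is generated in degree one, so $\psi$ has finite image on each $N_{(n)}/N_{(n+1)}$. Hence $\psi^n$ has finite image on $N/N_{(n+1)}$. On this quotient the sequence $\psi^{j!}$ is therefore eventually constant and idempotent. So $\psi^{j!}$ converges to an idempotent endomorphism $\rho$ of $N$, which acts on $H_1(N)$ and $H_2(N)$ as $\psi$ does.

The retract $P=\rho(N)$ has $H_1(P)=M_N$ and $H_2(P)=H_2(N)$. In particular it is finitely generated. The map $P\amalg F(Y)\to N$ defined by the inclusion and $\eta$ is bijective on $H_1$ and surjective on $H_2$. Such a homomorphism of pro-$p$ groups is an isomorphism \cite[\S I.6]{NSW}.
\end{proof}

\begin{proof}[Proof of Theorem B]
RFRS groups are torsion-free. By Propositions \ref{module} and \ref{factor}, $N$ is the free pro-$p$ product of a finitely generated group and a free group. Since $d$ is additive on free products, we can write $N=P_1\amalg\cdots\amalg P_r\amalg F$, where the $P_i$ are finitely generated, freely indecomposable and not procyclic.

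By the Kurosh theorem \cite{HR}, a finitely generated subgroup of $N$ is a free pro-$p$ product of a free group and of intersections with conjugates of the factors. So for $u\in U$ the group $P_i^u$ lies in an $N$-conjugate of some $P_j$. The same holds for $u^{-1}$. Since distinct conjugates of free factors intersect trivially \cite[Theorem 9.1.12]{RZ}, these inclusions are equalities. Thus $U/N$ permutes the finitely many $N$-conjugacy classes of the $P_i$, and each $P_i$ is normalized by an element outside $N$.
\end{proof}

\begin{cor}\label{limit}
A non-trivial finitely generated fully residually free pro-$p$ group $L$ has an open subgroup $(A_1\amalg\cdots\amalg A_r\amalg F)\rtimes\Z_p$, with $F$ free and the $A_i$ finitely generated abelian. It is of type $\FP_\infty$ and has finite cohomological dimension.
\end{cor}

\begin{proof}
Apply Theorem B, and let $u\notin N$ normalize $P_i$. The group $P_i\rtimes\langle u\rangle$ has open subgroups of unbounded index generated by $d(P_i)+1$ elements. Its rank gradient is zero, so it is abelian by Theorem A(3).

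Hence $H_j(N)$ is finite for $j\geq2$ and vanishes for large $j$, while $H_1(N)$ is finitely generated over $k[[U/N]]$. By the Hochschild--Serre sequence, all $H_j(U)$ are finite and almost all vanish. Type $\FP_\infty$ passes from $U$ to $L$. So does finite cohomological dimension, by Serre's theorem, as $L$ is torsion-free.
\end{proof}

Theorem B also yields a pro-$p$ counterpart of the coherence criterion of \cite{FLS}.

\begin{cor}
A finitely generated RFRS pro-$p$ group of cohomological dimension $2$ is coherent if and only if it is virtually free-by-$\Z_p$.
\end{cor}

\begin{proof}
Suppose the group is coherent, and take $P_i$ and $u$ as above. Then $H_2(P_i)$ is finite. Its $u$-invariants are a quotient of $H_3(P_i\rtimes\langle u\rangle)=0$, so $H_2(P_i)=0$. Hence $N$ is free. Conversely, let $H=K\rtimes\Z_p$ be finitely generated with $K$ free. Then $H_2(H)$ is the module of invariants of the finitely generated $k[[T]]$-module $H_1(K)$, and so it is finite.
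\end{proof}

\section{Subgroup properties of residually free pro-$p$ groups}

It remains to establish Theorems C and D. Positive rank gradient takes over the role that splittings play in \cite{BHMS1,KZ3}.

\begin{lem}\label{finite}
Let $A$ be a finitely generated pro-$p$ group with $\rg(A)>0$. Let $M$ be a $k[[A]]$-module on which an infinite normal subgroup $K$ acts trivially. If $H_0(A,M)$ and $H_1(A,M)$ are finite, then $M$ is finite.
\end{lem}

\begin{proof}
The module $M$ is finitely generated. So is any open submodule $M_0$, say by $a$ elements. Let $V$ be an open normal subgroup acting trivially on $M/M_0$. The long exact sequence in homology gives
\begin{align*}
d(V)\dim M/M_0&\leq\dim H_1(V,M)+\dim (M_0)_V\\
&\leq|A:V|\dim H_1(A,M)+a\,|A:VK| .
\end{align*}
Divide by $|A:V|$ and let $V$ shrink. We get $\rg(A)\dim M/M_0\leq\dim H_1(A,M)$, a bound independent of $M_0$.
\end{proof}

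The ``if'' part of the next proposition is an instance of virtual surjection (cf.\ \cite{BHMS2,KS,CS}). We include its short proof.

\begin{pro}\label{subdirect}
Let $L_1,\dots,L_n$ be torsion-free pro-$p$ groups of type $\FP_\infty$ with positive rank gradient. Let $S\leq L=\prod L_i$ be a full subdirect product and let $m\geq2$. Then $S$ is of type $\FP_m$ if and only if its image $S_I$ in $L_I=\prod_{i\in I}L_i$ is open whenever $|I|\leq m$.
\end{pro}

\begin{proof}
We may assume that $n\geq2$. Each $N_i=S\cap L_i$ is an infinite normal subgroup of $L_i$. Put $N=\prod N_i$.

Suppose that $S$ is of type $\FP_m$, and let $M=k[[L/S]]$. Then $N$ acts trivially on $M$, and $H_j(L,M)=H_j(S)$ is finite for $j\leq m$.

Let $B$ be a product of some of the factors other than $L_i$. We claim that if $H_j(L_i\times B,M)$ is finite for $j\leq r$, then $H_q(B,M)$ is finite for $q\leq r-1$. Use induction on $q$ in the spectral sequence
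$$E^2_{a,j}=H_a(L_i,H_j(B,M)).$$
The terms with $j<q$ are finite, as $L_i$ is of type $\FP_\infty$. The terms $E^2_{0,q}$ and $E^2_{1,q}$ emit no differentials, receive only differentials with finite image, and have total degree at most $r$. So they are finite, and Lemma \ref{finite} proves the claim.

Now let $|I|\leq m$ and remove the factors indexed by $I$ one at a time. We find that $H_0(\prod_{i\notin I}L_i,M)=k[[L_I/S_I]]$ is finite, so $S_I$ is open.

Conversely, suppose that $S_I$ is open whenever $|I|\leq m$. For $j\neq i$ the kernel of $S\to L_j$ has open image in $L_i$. Let $V_i$ be the intersection of these images. A commutator of $n-1$ elements, one from each such kernel, lies in $N_i$. So $\gamma_{n-1}(V_i)\leq N_i$, and $L/N$ is virtually nilpotent. By (i), the rings $k[[L_i/N_i]]$ and $k[[S/N]]$ are Noetherian. As $L_i$ is of type $\FP_\infty$, each $H_j(N_i)$ is finitely generated over $k[[L_i/N_i]]$.

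By the K\"unneth formula, $H_q(N)$ is a finite sum of modules $\bigotimes_iH_{q_i}(N_i)$ with $\sum q_i=q$. On such a summand $L$ acts through $L_I$, where $I=\{i:q_i>0\}$, and the summand is finitely generated over $k[[L_I]]$. If $q\leq m$, then $S_I$ is open in $L_I$, so $H_q(N)$ is finitely generated over $k[[S/N]]$. Hence $H_a(S/N,H_q(N))$ is finite for all $a$ and all $q\leq m$. It follows that $S$ is of type $\FP_m$.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Theorem A(2), $G$ is a subdirect product of finitely many fully residually free groups. Collect the abelian factors into a single free abelian pro-$p$ group $L_0$. The other factors have trivial centre, so $Z=G\cap L_0$. Thus $Z$ is finitely generated, and $G/Z$ is a subdirect product of the non-abelian factors. Discarding, one at a time, the factors that meet $G/Z$ trivially gives (1). Part (2) follows from Corollary \ref{limit}, applied to the factors of the original product.

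Choose $C\leq L_0$ such that $Z\times C$ is open in $L_0$. The preimage of $Z\times C$ in $G$ retracts onto $Z$. Therefore
\begin{equation}\label{split}
G\text{ has an open subgroup }Z\times S_0,\text{ with }S_0\text{ open in }G/Z .
\end{equation}
So $G$ and $G/Z$ have the same finiteness properties. By Theorem A(3) and Corollary \ref{limit}, Proposition \ref{subdirect} applies to $G/Z$. This gives (3).

If $G$ is of type $\FP_\infty$, then $G/Z$ is open in $\prod L_i$. In that case $S_0$ contains a product of open subgroups of the $L_i$. This proves one implication of (4). The other follows from Corollary \ref{limit}.
\end{proof}

\begin{proof}[Proof of Theorem D]
Assume (4). A finitely generated subgroup of $G$ is an extension of a finitely generated abelian group by a fully residually free one. So Corollary \ref{limit} gives (1).

For (2), let $H,K$ be finitely generated with $H\cap K$ open in both, and put $S=\langle H,K\rangle$. By \cite[Lemma 4.1]{SZ}, some open subgroup $U$ of $H\cap K$ is normal in $S$. Then $S/U$ is generated by two finite groups, and we must show that it is finite. Let $\bar S$ and $\bar U$ be the images in $G/Z$.

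We claim that $\bar U$ is open in $\bar S$. This is clear if $\bar S$ is abelian. Otherwise $\bar U$ is infinite, because $\bar S$ is torsion-free. For every open normal subgroup $V$ of $\bar S$ we have
$$d(V)\leq d(\bar U)\,|\bar U:\bar U\cap V|+d(\bar S)\,|\bar S:\bar UV| .$$
If $\bar U$ had infinite index, this would give $\rg(\bar S)=0$, contrary to Theorem A(3). The claim follows. So $S/U$ is central-by-finite, and its commutator subgroup is finite by Schur's theorem. Being generated by two finite groups, $S/U$ is finite.

Next suppose that (4) fails, so that $n\geq2$ in Theorem C. The group $S_0$ of \eqref{split} contains non-trivial normal subgroups of $L_1$ and of $L_2$. Each of these contains two non-commuting elements. Such a pair generates a group that maps onto a free pro-$p$ group of rank two, and is therefore free. So (3) fails.

It remains to show that (1) and (2) fail in $F\times F$, where $F$ is free of rank two. Let $\zeta$ be a primitive $p$-th root of unity, $A=\Z_p[\zeta]$ and $\Gamma=A\rtimes\langle\zeta\rangle$. The group $\Gamma$ is infinite and is generated by two subgroups of order $p$. Fix an epimorphism $F\to\Gamma$, $g\mapsto(a(g),z(g))$, and let $V=\ker z$. Put
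$$S=\{(g,h)\in F\times F: z(g)=z(h)\}.$$
Then $(g,h)\mapsto(a(g)+a(h),z(g))$ is an epimorphism $S\to\Gamma$. Its kernel $U$ is a fibre product of two epimorphisms $V\to A$. It is finitely generated, because $A$ is finitely presented.

The group $U$ is a full subdirect product of infinite index in $V\times V$. By Proposition \ref{subdirect} it is not finitely presented, so (1) fails. The preimages in $S$ of the two generating subgroups of $\Gamma$ intersect in $U$, contain it with index $p$, and generate $S$. So (2) fails as well.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ag} I. Agol, \emph{Criteria for virtual fibering}, J. Topol. 1 (2008).
\bibitem{AB} K. Ardakov and K. A. Brown, \emph{Primeness, semiprimeness and localisation in Iwasawa algebras}, Trans. Amer. Math. Soc. 359 (2007).
\bibitem{BMR} G. Baumslag, A. Myasnikov and V. Remeslennikov, \emph{Algebraic geometry over groups I}, J. Algebra 219 (1999).
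\bibitem{BLLS} N. Bergeron, P. Linnell, W. L\"uck and R. Sauer, \emph{On the growth of Betti numbers in $p$-adic analytic towers}, Groups Geom. Dyn. 8 (2014).
\bibitem{BHMS1} M. Bridson, J. Howie, C. Miller and H. Short, \emph{Subgroups of direct products of limit groups}, Ann. of Math. 170 (2009).
\bibitem{BHMS2} M. Bridson, J. Howie, C. Miller and H. Short, \emph{On the finite presentation of subdirect products and the nature of residually free groups}, Amer. J. Math. 135 (2013).
\bibitem{CS} T. Cohen and M. Shusterman, \emph{Virtual surjection and the $n$-$(n+1)$-$(n+2)$ theorem for profinite groups}, arXiv:2606.23600.
\bibitem{DDMS} J. Dixon, M. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.
\bibitem{FLS} S. P. Fisher, M. Linton and P. S\'anchez-Peralta, \emph{Coherent RFRS groups}, arXiv:2603.16763.
\bibitem{HR} W. Herfort and L. Ribes, \emph{Subgroups of free pro-$p$-products}, Math. Proc. Cambridge Philos. Soc. 101 (1987).
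\bibitem{JZ} A. Jaikin-Zapirain, \emph{The universality of Hughes-free division rings}, Selecta Math. 27 (2021).
\bibitem{JS} A. Jaikin-Zapirain and H. Souza, \emph{Sylvester domains and pro-$p$ groups}, preprint, 2024.
\bibitem{KM} O. Kharlampovich and A. Myasnikov, \emph{Irreducible affine varieties over a free group I, II}, J. Algebra 200 (1998).
\bibitem{Ki} D. Kielak, \emph{Residually finite rationally solvable groups and virtual fibring}, J. Amer. Math. Soc. 33 (2020).
\bibitem{KS} D. Kochloukova and H. Short, \emph{On subdirect products of free pro-$p$ groups and Demushkin groups of infinite depth}, J. Algebra 343 (2011).
\bibitem{KZ1} D. Kochloukova and P. Zalesskii, \emph{On pro-$p$ analogues of limit groups via extensions of centralizers}, Math. Z. 267 (2011).
\bibitem{KZ2} D. Kochloukova and P. Zalesskii, \emph{Fully residually free pro-$p$ groups}, J. Algebra 324 (2010).
\bibitem{KZ3} D. Kochloukova and P. Zalesskii, \emph{Subdirect products of pro-$p$ groups}, Math. Proc. Cambridge Philos. Soc. 158 (2015).
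\bibitem{Mo} P. Monsky, \emph{On $p$-adic power series}, Math. Ann. 255 (1981).
\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.
\bibitem{RZ} L. Ribes and P. Zalesskii, \emph{Profinite groups}, 2nd ed., Springer, 2010.
\bibitem{SP} J.-C. Schlage-Puchta, \emph{A $p$-group with positive rank gradient}, J. Group Theory 15 (2012).
\bibitem{Se} Z. Sela, \emph{Diophantine geometry over groups I}, Publ. Math. IH\'ES 93 (2001).
\bibitem{SZ} I. Snopce and P. Zalesskii, \emph{Subgroup properties of pro-$p$ extensions of centralizers}, Selecta Math. 20 (2014); numbering as in the 2012 arXiv version.
\bibitem{SoZ} H. Souza and P. Zalesskii, \emph{Revisiting fully residually free Demushkin groups}, arXiv:2603.16814.
\bibitem{Wi} K. Wingberg, \emph{On the theory of ends of a pro-$p$ group}, arXiv:1305.0634.
\end{thebibliography}

\end{document}
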